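\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Kmax}{\widehat{\mathcal K}}
\newcommand{\Ksel}{\widetilde{\mathcal K}}
\newcommand{\PP}{\mathsf P}
\newcommand{\Tau}{\mathsf T}
\newcommand{\HH}{\mathsf H}
\newcommand{\DD}{\mathsf D}
\newcommand{\FF}{\mathsf F}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Minimal left ideals in superextensions]{Minimal Left Ideals in Superextensions of Twinic Groups: a Short Proof}
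\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Superextension of a group, maximal linked system, minimal left ideal, twinic group, linear extension, generalized quaternion group.}
\subjclass{20M12; 20M30; 22A15; 54D35.}

\begin{abstract}
Banakh and Gavrylkiv proved that for a twinic group $X$ every minimal left ideal of the semigroup $\lambda(X)$ of maximal linked systems is a product of a left zero semigroup, (quasi)cyclic 2-groups and generalized quaternion groups. We give a short self-contained proof of this theorem, including its topological part, and of the representation theorem behind it. All the maximal linked systems that we need come from one formula, which compares a set with its complement in a linear preorder. Every minimal left ideal is then described by evaluation at a single tuple of sets. The required classification of 2-groups with one involution is proved by a direct computation.
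\end{abstract}
\maketitle

\section{Introduction}

The ultrafilter proof of Hindman's theorem, like many later arguments in Ramsey theory (see \cite{HS}), depends on multiplying ultrafilters on a group $X$ by the rule
$$\A\circ\B=\big\{A\subset X:\{x\in X:x^{-1}A\in\B\}\in\A\big\}.$$
This rule applies equally well to {\em maximal linked systems}, that is, to maximal families of subsets of $X$ in which any two members meet. With the topology inherited from the cube $\{0,1\}^{\PP(X)}$, where $\PP(X)$ is the power-set of $X$, these systems form a compact right-topological semigroup $\lambda(X)$, the {\em superextension} of $X$.

The algebra of $\lambda(X)$ was investigated by Banakh, Gavrylkiv and Nykyforchyn \cite{BGN}. Banakh and Gavrylkiv then showed in \cite{BG3} that $\lambda(\IZ)$ has metrizable minimal left ideals, and in the memoir \cite{BG} they determined the minimal left ideals for all twinic groups.

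To define these groups, let $\I$ be a left-invariant ideal of subsets of $X$ (always with $X\notin\I$). Write $A\subset_\I B$ if $A\setminus B\in\I$, and $A=_\I B$ if $A\triangle B\in\I$. The ideal $\I$ is {\em twinic} if for all $A\subset X$ and $x,y\in X$
\begin{equation}\label{twinic}
xA\subset_\I X\setminus A\subset_\I yA\quad\Longrightarrow\quad xA=_\I yA.
\end{equation}
A group carrying such an ideal is also called {\em twinic}. Amenable groups and torsion groups are examples \cite[\S6]{BG}.

Let $C_{2^k}$ be the group of complex roots of unity of degree $2^k$. For $k\ge3$ let $Q_{2^k}=C_{2^{k-1}}\cup\mathbf jC_{2^{k-1}}$ be the generalized quaternion group, in which $\mathbf j^2=-1$ and $\mathbf jz\mathbf j^{-1}=z^{-1}$ for $z\in C_{2^{k-1}}$. The unions of these two chains of groups are denoted by $C_{2^\infty}$ and $Q_{2^\infty}$. A {\em left zero semigroup} is a set with the multiplication $zz'=z$. Our aim is a simple proof of the following result \cite[Theorem 1.1]{BG}.

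\begin{theorem}[Banakh, Gavrylkiv]\label{main}
To every twinic group $X$ one can assign cardinals $m$, $q(X,C_{2^k})$ and $q(X,Q_{2^k})$ so that the group
$$\Gamma=\prod_{1\le k\le\infty}C_{2^k}^{\;q(X,C_{2^k})}\times\prod_{3\le k\le\infty}Q_{2^k}^{\;q(X,Q_{2^k})}$$
has the following properties.
\begin{enumerate}
\item[\textup{(1)}] All minimal left ideals of $\lambda(X)$ are algebraically isomorphic to $Z\times\Gamma$, where $Z$ is a left zero semigroup of cardinality $2^m$.
\item[\textup{(2)}] All maximal subgroups of the minimal ideal of $\lambda(X)$ are algebraically isomorphic to $\Gamma$.
\item[\textup{(3)}] If $q(X,C_{2^\infty})=q(X,Q_{2^\infty})=0$, then these subgroups are topologically isomorphic to $\Gamma$, taken with its compact product topology.
\end{enumerate}
For abelian $X$, moreover,
\begin{enumerate}
\item[\textup{(4)}] all the cardinals $q(X,Q_{2^k})$ vanish, and $q(X,C_{2^k})$, $1\le k\le\infty$, counts the subgroups $Y\subset X$ with $X/Y\cong C_{2^k}$;
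\item[\textup{(5)}] for finite $k\ge1$
$$q(X,C_{2^k})=\frac{|\hom(X,C_{2^k})|-|\hom(X,C_{2^{k-1}})|}{2^{k-1}}.$$
\end{enumerate}
\end{theorem}

As in \cite{BG}, the numerator in (5) means the cardinality of the difference of the two sets. We also reprove the representation theorem \cite[Theorem 18.4]{BG}, which the memoir names as its main result; this is Theorem~\ref{rep} below.

The proof in \cite{BG} is the only earlier one we know. We keep its basic objects: the function representation, twin sets, 2-cogroups and their characteristic groups. The elementary facts about them in Sections~\ref{s:fun}, \ref{s:twin} and \ref{s:ab} are due to Banakh and Gavrylkiv and are proved again here. The simplification comes from three changes.
\begin{itemize}
\item In \cite[\S\S4, 11, 16]{BG} there are several extension theorems and two special idempotents, built from maximal $\I$-saturated and maximal invariant linked systems. We use the single formula (\ref{formula}) instead. Its idea is borrowed from the 2-satisfiability algorithm of Aspvall, Plass and Tarjan \cite{APT}, which compares each literal with its negation in a topological ordering of the strong components of the implication graph.
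\item In \cite[\S\S3, 14, 18]{BG} minimal left ideals are carried into a product of endomorphism monoids, and these are analyzed through wreath products and twin-generated topologies. We show that $\lambda(X)$ acts transitively on a product of families of twin sets and read off every minimal left ideal from this action. The structure theory of compact right-topological semigroups is not needed.
\item In \cite[\S8]{BG} the characteristic groups are identified by means of the classification of finite 2-groups with one involution and a theorem of Shunkov on infinite groups. Banakh \cite{Ban} gave a separate proof of the infinite case, still quoting the finite one. In Section~\ref{s:char} one short computation covers both cases.
\end{itemize}

Besides Zorn's Lemma and basic compactness, we quote two facts. Every partial order extends to a linear order \cite{Sz}. If a semigroup has a minimal left ideal, then the union of all its minimal left ideals is its minimal ideal \cite[Theorem 1.51]{HS}.

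\section{The function representation of $\lambda(X)$}\label{s:fun}

It is convenient to treat complementation as one more shift. Put
$$G=X\times\{1,c\},\qquad c^2=1,$$
and regard both factors as subgroups of $G$. The group $G$ acts on $\PP(X)$: the elements of $X$ act by left shifts, and $cA=X\setminus A$.

Let $S$ be the semigroup, under composition, of all $G$-equivariant functions $f:\PP(X)\to\PP(X)$ that are monotone with respect to inclusion. (In \cite{BG} it is denoted by $\End_\lambda(\PP(X))$.) We give $\PP(X)=\{0,1\}^X$ and $\PP(X)^{\PP(X)}$ the product topologies. Then $S$ is closed and right shifts are continuous, so each left ideal $Sf$ is compact and Hausdorff. Every $f\in S$ fixes $\emptyset$ and $X$, since $f(\emptyset)\subset f(X)=cf(\emptyset)$.

\begin{proposition}[{\cite[\S4]{BG}}]\label{fun}
The formula $\Phi_\A(A)=\{x\in X:x^{-1}A\in\A\}$ defines a topological isomorphism $\A\mapsto\Phi_\A$ of $\lambda(X)$ onto $S$.
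\end{proposition}

\begin{proof}
The formula gives a bijection from all families $\A\subset\PP(X)$ onto all $X$-equivariant self-maps of $\PP(X)$, with inverse $f\mapsto\{A:1\in f(A)\}$. Both directions are continuous, because each coordinate of the value is a coordinate of the argument. A set $A$ lies in $\A\circ\B$ exactly when $\Phi_\B(A)\in\A$, that is, when $1\in\Phi_\A\Phi_\B(A)$. Hence $\Phi_{\A\circ\B}=\Phi_\A\Phi_\B$. Finally, $\A$ is maximal linked if and only if it is closed under supersets and contains exactly one set from each pair $\{A,cA\}$. These two conditions say that $\Phi_\A$ is monotone and commutes with $c$.
\end{proof}

From now on we work in $S$.

\section{2-Cogroups and twin sets}\label{s:twin}

A {\em 2-cogroup} in $X$ is a set $K$ obtained from a subgroup $K^\pm\subset X$ by deleting a subgroup of index 2 in $K^\pm$. The deleted subgroup equals $KK$. Let $\Kmax$ be the family of maximal 2-cogroups. We fix an arbitrary subfamily $\Ksel\subset\Kmax$ containing exactly one member of each conjugacy class.

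Call a subgroup $M\subset G$ {\em twisted} if $c\notin M$ and $M\not\subset X$. Such a subgroup projects injectively to $X$, and $M\cap X$ has index 2 in $M$. So the twisted subgroups are precisely the groups
$$M_K=KK\cup cK,$$
where $K$ is a 2-cogroup. The bijection $K\mapsto M_K$ respects inclusion and conjugation. By Zorn's Lemma every twisted subgroup lies in a maximal one, and hence in a conjugate of some $M_K$ with $K\in\Ksel$. For $K\in\Kmax$, maximality means that
\begin{equation}\label{max}
\text{every subgroup of $G$ strictly larger than $M_K$ contains $c$.}
\end{equation}

For $K\in\Kmax$ consider the family of {\em twin sets}
$$\Tau_K=\{A\subset X:xA=cA\text{ for all }x\in K\}.$$
It is the set of fixed points of $M_K$ in $\PP(X)$. Let $N_K$ be the normalizer of $M_K$ in $G$. The {\em characteristic group} $\HH(K)=N_K/M_K$ acts on $\Tau_K$, and each $f\in S$ restricts to an $\HH(K)$-equivariant self-map of $\Tau_K$. For $\Stab(K)=\{x\in X:xKx^{-1}=K\}$ we have $N_K=\Stab(K)M_K$ and $\Stab(K)\cap M_K=KK$. Thus $\HH(K)$ can be identified with the group $\Stab(K)/KK$ of \cite{BG}, acting by left shifts.

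\begin{lemma}\label{basic}
Let $\I$ be a left-invariant ideal on $X$ and let $K,K'\in\Ksel$.
\begin{enumerate}
\item[\textup{(1)}] $\Tau_K$ is homeomorphic to the cube $2^\kappa$, where $\kappa$ is the index of $K^\pm$ in $X$.
\item[\textup{(2)}] If $A\in\Tau_K$, then $\{g\in G:gA=_\I A\}=M_K$. In particular, $\HH(K)$ acts freely on $\Tau_K$.
\item[\textup{(3)}] If $A\in\Tau_K$, $B\in\Tau_{K'}$, $g\in G$ and $gA=_\I B$, then $K=K'$ and $g\in N_K$.
\item[\textup{(4)}] If $\I\cap\Kmax=\emptyset$, then $A=_\I B$ implies $A=B$ for $A,B\in\Tau_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A set belongs to $\Tau_K$ if and only if its trace on each coset $K^\pm x$ is one of the two halves $KKx$ and $Kx$.

2. The left-hand side is a subgroup containing $M_K$. It omits $c$ because $X\notin\I$. Apply (\ref{max}).

3. By the second item, $gM_Kg^{-1}=M_{K'}$. So $K$ and $K'$ are conjugate, and therefore equal.

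4. The set $A\triangle B$ is invariant under left shifts by elements of $K$. If it contains a point $x$, then $x^{-1}(A\triangle B)\supset x^{-1}Kx\in\Kmax$, whence $A\triangle B\notin\I$.
\end{proof}

\section{The structure of the characteristic groups}\label{s:char}

By a {\em 2-group} we mean a group, possibly infinite, in which the order of every element is a power of 2. The next theorem is known; see \cite[5.3.6]{Rob} for finite groups and \cite[\S8]{BG}, \cite{Ban} for infinite ones.

\begin{theorem}\label{CQ}
A 2-group $H$ with exactly one involution is isomorphic to $C_{2^n}$ with $1\le n\le\infty$ or to $Q_{2^n}$ with $3\le n\le\infty$.
\end{theorem}

\begin{proof}
The involution is central; denote it by $-1$. We may assume that $H\ne\{\pm1\}$, so $H$ has elements of order 4. These are the solutions of $x^2=-1$. We say that $a$ {\em inverts} $t$ if $ata^{-1}=t^{-1}$. Note that
\begin{equation}\label{inv}
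\text{if $a^2=b^2$, then $a$ inverts $ab^{-1}$,}
\end{equation}
because $a(ab^{-1})a^{-1}=b^2b^{-1}a^{-1}=ba^{-1}$.

Let $i$ be any element of order 4 and $C(i)$ its centralizer. If $j\in C(i)$ has order 4, then $(ij^{-1})^2=1$ and so $j=\pm i$. Consequently,
\begin{equation}\label{pow}
\text{$i$ is a power of each element of $C(i)\setminus\{\pm1\}$.}
\end{equation}

{\em Step 1: $C(i)\cong C_{2^n}$ for some $2\le n\le\infty$.}
Let $a,b\in C(i)$ and $a^2=b^2$. Since $a$ inverts $ab^{-1}$ but does not invert $i$, (\ref{pow}) gives $ab^{-1}=\pm1$. So squaring is at most two-to-one on $C(i)$, and the equation $x^{2^r}=1$ has at most $2^r$ solutions there. An element of order $2^r$ therefore generates all these solutions. Thus the cyclic subgroups of $C(i)$ form a chain, and $C(i)$ is cyclic or quasicyclic.

\smallskip
{\em Step 2: if $k$ inverts $i$, then $k^2=-1$ and $k$ inverts every $x\in C(i)$.}
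We have $k^2\in C(i)$, and $i$ is not a power of $k$. By (\ref{pow}), $k^2=\pm1$, and $k^2\ne1$ because $k$ is not central. The element $x^{-1}k$ also inverts $i$, so its square is $-1$ as well. Apply (\ref{inv}) to $a=k$ and $b=x^{-1}k$.

\smallskip
{\em Step 3: $i$ can be chosen so that $\la i\ra$ is normal.}
If $H$ has no element of order 8, then $H/\{\pm1\}$ has exponent 2 and is abelian, so any $i$ will do. Otherwise choose $i$ to be a square, $i=w^2$, and suppose that it has a conjugate $j\ne\pm i$. By (\ref{inv}), $i$ inverts $t=ij^{-1}\ne\pm1$.

We claim that some square $k=v^2$ of order 4 satisfies $ik=-ki$. If $t$ has order at least 8, take $k\in\la t\ra$ of order 4. If $t$ has order 4, then $i$ anticommutes with $t$, hence with $j=t^{-1}i$, and we take $k=j$.

Now $i$ and $k$ invert each other. By Step 2, $k$ inverts $w$ and $i$ inverts $v$, so
$$wkw^{-1}=w^2k=ik,\qquad viv^{-1}=v^2i=ki.$$
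Also $w$ commutes with $i$, and $v$ with $k$. Hence conjugations by $w$ and $v$ induce two different transpositions of the three pairs $\pm i$, $\pm k$, $\pm ik$. Then $wv$ induces a 3-cycle, which is impossible in a 2-group.

\smallskip
Take $i$ as in Step 3. Every element of $H$ centralizes or inverts $i$. So either $H=C(i)\cong C_{2^n}$, or $H=C(i)\cup kC(i)$ with $k$ as in Step 2. In the second case $H$ has the multiplication table of $C_{2^n}\cup\mathbf jC_{2^n}$.
\end{proof}

\begin{corollary}\label{char}
For $K\in\Ksel$ the group $\HH(K)$ is isomorphic to one of the groups in Theorem~\ref{CQ}. The number of its orbits in $\Tau_K$ is $2^{m_K}$ for some cardinal $m_K$.
\end{corollary}

\begin{proof}
By (\ref{max}), every non-trivial subgroup of $\HH(K)$ contains the involution $cM_K$. This excludes other involutions, elements of odd prime order, and elements of infinite order, so Theorem~\ref{CQ} applies. By Lemma~\ref{basic}, the at most countable group $\HH(K)$ acts freely on a set of size $2^\kappa$. Take $m_K=\kappa$ if $\kappa$ is infinite, and $m_K=\kappa-\log_2|\HH(K)|$ otherwise.
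\end{proof}

\section{Constructing functions in the semigroup $S$}\label{s:ext}

In this section and the next, $\I$ is a twinic ideal on $X$. A function $f$ defined on a subfamily of $\PP(X)$ is {\em $\I$-saturated} if $A=_\I B$ implies $f(A)=f(B)$. Let $S^\I$ be the set of $\I$-saturated members of $S$. The family of {\em $\I$-twin sets}
$$\Tau^\I=\{A\subset X:xA=_\I cA\text{ for some }x\in X\}$$
is $G$-invariant and contains every $\Tau_K$. The following lemma is the only place where (\ref{twinic}) is used.

\begin{lemma}\label{key}
Every $G$-equivariant $\I$-saturated function $\psi:\Tau^\I\to\PP(X)$ extends to a function $f\in S^\I$.
\end{lemma}

\begin{proof}
Write $A\preceq B$ if $xA\subset_\I B$ for some $x\in X$. This is a preorder on $\PP(X)$. Write $A\sim B$ if $A\preceq B\preceq A$. By (\ref{twinic}), $A\sim cA$ holds if and only if $A\in\Tau^\I$. Extend the partial order that $\preceq$ induces on the $\sim$-classes to a linear order $\le$, and compare sets by comparing their classes. Put
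\begin{equation}\label{formula}
f(A)=\begin{cases}
\emptyset&\text{if }A<cA,\\
\psi(A)&\text{if }A\sim cA,\\
X&\text{if }A>cA.
\end{cases}
\end{equation}
Shifts by elements of $X$ preserve each $\sim$-class, while $c$ interchanges the first and third cases. So $f$ is $G$-equivariant.

To see that $f$ is monotone and $\I$-saturated, it suffices to show that $A\subset_\I B$ implies $f(A)\subset f(B)$. This is obvious if $A<cA$ or $B>cB$. Otherwise
$$A\le B\le cB\le cA\le A,$$
so $A,B\in\Tau^\I$. As in \cite[Proposition 13.1]{BG}, for suitable $x,y\in X$ we then have
$$xB=_\I cB\subset_\I cA=_\I yA\subset_\I yB.$$
By (\ref{twinic}) the two ends of this chain are $\I$-equal. Hence $A=_\I B$ and $f(A)=f(B)$.
\end{proof}

\begin{proposition}\label{ext}
For each $K\in\Ksel$ let $\FF_K\subset\Tau_K$ be a non-empty $\HH(K)$-invariant family, and let $\varphi_K:\FF_K\to\Tau_K$ be $\HH(K)$-equivariant and $\I$-saturated. Then the functions $\varphi_K$ have a common extension $f\in S^\I$ with
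$$f(\PP(X))\subset\{\emptyset,X\}\cup\{g\varphi_K(A):g\in G,\ K\in\Ksel,\ A\in\FF_K\}.$$
\end{proposition}

\begin{proof}
Let $\Omega$ be the $G$-set of the $=_\I$-classes $\bar A$ of sets $A\in\Tau^\I$. We define an equivariant function $\psi:\Omega\to\PP(X)$. First put
$$\psi(g\bar A)=g\varphi_K(A)\qquad(g\in G,\ K\in\Ksel,\ A\in\FF_K).$$
This is unambiguous. Indeed, let $g\bar A=g'\bar B$ with $B\in\FF_{K'}$, and put $n=(g')^{-1}g$. Lemma~\ref{basic}(3) gives $K=K'$ and $n\in N_K$, so $n\varphi_K(A)=\varphi_K(nA)=\varphi_K(B)$.

The stabilizer of any point of $\Omega$ is twisted. Hence each remaining orbit has a point $\omega$ whose stabilizer lies in some $M_K$ with $K\in\Ksel$. Pick $B\in\varphi_K(\FF_K)$. Since $M_K$ fixes $B$, we may put $\psi(g\omega)=gB$ for $g\in G$. Now apply Lemma~\ref{key} to the function $A\mapsto\psi(\bar A)$.
\end{proof}

\section{Minimal left ideals for twinic groups}\label{s:min}

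Consider the products
$$\Tau=\prod_{K\in\Ksel}\Tau_K,\qquad\HH=\prod_{K\in\Ksel}\HH(K),$$
which are singletons if $\Ksel$ is empty. Both $S$ and $\HH$ act on $\Tau$ coordinatewise. The two actions commute, and that of $\HH$ is free. For $a=(A_K)\in\Tau$ let
$$\DD(a)=\{\emptyset,X\}\cup\{gA_K:g\in G,\ K\in\Ksel\}.$$
By equivariance, the restriction of a function $f\in S$ to $\DD(a)$ is determined by $f(a)$.

\begin{lemma}\label{trans}
For any $a,b\in\Tau$ there is $f\in S$ with $f(a)=b$ and $f(\PP(X))\subset\DD(b)$.
\end{lemma}

\begin{proof}
Let $a=(A_K)$ and $b=(B_K)$. By Lemma~\ref{basic}(2), the function $hA_K\mapsto hB_K$, $h\in\HH(K)$, is well defined and $\I$-saturated on the orbit $\HH(K)A_K$. Apply Proposition~\ref{ext}.
\end{proof}

Call $u\in S$ an {\em $a$-retraction} if $u(a)=a$ and $u(\PP(X))\subset\DD(a)$. By Lemma~\ref{trans}, such functions exist for every $a\in\Tau$.

\begin{theorem}\label{ideals}
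Fix $a\in\Tau$. The minimal left ideals of $S$ are exactly the sets $Su$, where $u$ is an $a$-retraction. For each such $u$:
\begin{enumerate}
\item[\textup{(1)}] the evaluation $f\mapsto f(a)$ is a homeomorphism of $Su$ onto $\Tau$;
\item[\textup{(2)}] $u(\Tau)\subset\HH a$, and the set $Z=\{z\in\Tau:u(z)=a\}$ meets each $\HH$-orbit in exactly one point;
\item[\textup{(3)}] if $Z$ carries the left zero multiplication and $f_{z,h}\in Su$ is defined by $f_{z,h}(a)=h^{-1}z$, then $(z,h)\mapsto f_{z,h}$ is an algebraic isomorphism of $Z\times\HH$ onto $Su$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For $f\in S$ the value $fu(a)=f(a)$ determines $f|\DD(a)$ and hence $fu$. So the evaluation is injective on $Su$. It is surjective by Lemma~\ref{trans}. Being continuous on the compact space $Su$, it is a homeomorphism.

Given $g\in S$, Lemma~\ref{trans} applied to the pair $g(a),a$ yields $f\in S$ such that $fg$ is an $a$-retraction. So every left ideal contains an $a$-retraction. By (1), the only $a$-retraction in $Su$ is $u$. Therefore $Su$ is minimal, and every minimal left ideal has this form.

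2. Lemma~\ref{basic}(3) gives $u(\Tau_K)\subset\DD(a)\cap\Tau_K=\HH(K)A_K$, where $a=(A_K)$. Thus for each $t\in\Tau$ there is exactly one $h\in\HH$ with $u(ht)=hu(t)=a$.

3. The map is bijective by (1), (2) and the freeness of the action. Since $uu=u$, each $f\in Su$ satisfies $f=fu$, so $f(z')=f(a)$ for all $z'\in Z$. Hence
$$f_{z,h}f_{z',h'}(a)=(h')^{-1}f_{z,h}(z')=(h')^{-1}h^{-1}z=f_{z,hh'}(a),$$
and $f_{z,h}f_{z',h'}=f_{z,hh'}$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)--(3)]
For a group $F$ let $q(X,F)$ be the number of $K\in\Ksel$ with $\HH(K)\cong F$, and let $m=\sum_{K\in\Ksel}m_K$. By Corollary~\ref{char}, $\HH\cong\Gamma$ and $\HH$ has $2^m$ orbits in $\Tau$. So (1) follows from Proposition~\ref{fun} and Theorem~\ref{ideals}.

A subgroup of the minimal ideal lies in the minimal left ideal $Su$ that contains its neutral element. By Theorem~\ref{ideals}(3), the maximal subgroups of $Su$ are the groups $\{f_{z,h}:h\in\HH\}\cong\HH$, $z\in Z$. This proves (2).

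If all the groups $\HH(K)$ are finite, then $\HH$ is a compact group acting continuously on $\Tau$. By Theorem~\ref{ideals}(1) the isomorphism $h\mapsto f_{z,h}$ is continuous, and hence is a homeomorphism. This proves (3).
\end{proof}

We turn to the representation theorem. Let $\End(\Tau_K)$ be the semigroup of all $\HH(K)$-equivariant self-maps of $\Tau_K$ with the topology of pointwise convergence, and let $\End^\I(\Tau_K)$ consist of the $\I$-saturated ones. Restriction gives a continuous homomorphism
$$R:S\to E=\prod_{K\in\Ksel}\End(\Tau_K),\qquad R(f)=(f|\Tau_K)_{K\in\Ksel}.$$

\begin{theorem}[{\cite[Theorem 18.4]{BG}}]\label{rep}
For every twinic ideal $\I$ on $X$:
\begin{enumerate}
\item[\textup{(1)}] $R(S^\I)=\prod_{K\in\Ksel}\End^\I(\Tau_K)$;
\item[\textup{(2)}] on each minimal left ideal of $S$, the map $R$ is a topological isomorphism onto a minimal left ideal of $E$;
\item[\textup{(3)}] if $\I\cap\Kmax=\emptyset$, then there is an idempotent $e\in S^\I$ such that $R:Se\to E$ is a topological isomorphism.
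\end{enumerate}
\end{theorem}

\begin{proof}
1. One inclusion is obvious, and the other is Proposition~\ref{ext} with $\FF_K=\Tau_K$.

2. Write the ideal as $Su$, where $u$ is an $a$-retraction. Since $R(f)$ determines $f(a)$, the map $R$ embeds the compact space $Su$ into $E$. For $\varphi\in E$ choose $f\in S$ with $f(a)=\varphi(a)$. Then $f$ and $\varphi$ agree on $\HH a\supset u(\Tau)$, so $\varphi R(u)=R(fu)$. Thus $R(Su)=E\,R(u)$ is a left ideal of $E$. It is minimal, because the preimage in $Su$ of a smaller left ideal would be a left ideal of $S$ smaller than $Su$.

3. By Lemma~\ref{basic}(4), all functions on $\Tau_K$ are $\I$-saturated, so $R(S)=E$ by (1). Proposition~\ref{ext} extends the identity maps of the families $\Tau_K$ to a function $e\in S^\I$ with values in $\DD=\{\emptyset,X\}\cup\bigcup_{K\in\Ksel}G\Tau_K$. It fixes $\DD$ pointwise and so is an idempotent. For $f\in S$ the element $R(fe)=R(f)$ determines $f|\DD$ and hence $fe$. So $R$ is a continuous bijection of the compact space $Se$ onto $E$.
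\end{proof}

The topological supplement \cite[Theorem 18.11(2)]{BG} to Theorem~\ref{main} also follows quickly.

\begin{corollary}\label{top}
If $q(X,C_{2^\infty})=q(X,Q_{2^\infty})=0$ and $\I\cap\Kmax=\emptyset$, then some minimal left ideal of $\lambda(X)$ is topologically isomorphic to $2^m\times\Gamma$, where the cube $2^m$ is a left zero semigroup.
\end{corollary}

\begin{proof}
Let $K\in\Ksel$. The group $\Stab(K)$ consists of $|\HH(K)|/2$ cosets of $K^\pm$, so the sets $A\in\Tau_K$ have $2^{|\HH(K)|/2}$ different traces on it. The group $\HH(K)$ acts freely on these traces, because its involution acts by complementation. Choose one trace from each orbit, and let $Z_K$ consist of the sets $A\in\Tau_K$ with a chosen trace. Then $Z_K$ meets each orbit in $\Tau_K$ once. The proof of Lemma~\ref{basic}(1) shows that $Z_K$ is homeomorphic to $2^{m_K}$.

Pick $a=(A_K)\in\prod_KZ_K$. By Lemma~\ref{basic}(4) and Proposition~\ref{ext}, the functions $hB\mapsto hA_K$, where $h\in\HH(K)$ and $B\in Z_K$, extend to an $a$-retraction $u$. For this $u$ we have $Z=\prod_KZ_K$, which is homeomorphic to $2^m$. The isomorphism in Theorem~\ref{ideals}(3) is continuous and has compact domain, so it is topological.
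\end{proof}

\section{Superextensions of abelian groups}\label{s:ab}

Let $X$ be abelian. Then the ideal $\{\emptyset\}$ is twinic, by the following argument from \cite{BG3}. The inclusions $xA\subset cA\subset yA$ say that $xA\cap A=\emptyset$ and $yA\cup A=X$, so they remain true for $x^{-1}$ and $y^{-1}$. Shifting $x^{-1}A\subset y^{-1}A$ by $xy$ gives $yA\subset xA$.

\begin{proof}[Proof of Theorem~\ref{main}(4),(5)]
Here $\Ksel=\Kmax$, and the groups $\HH(K)\cong X/KK$ are abelian. So $q(X,Q_{2^k})=0$. Suppose that $X/Y\cong C_{2^k}$ with $1\le k\le\infty$. There is exactly one 2-cogroup $K$ with $KK=Y$, namely the coset of order 2 in $X/Y$. The group $M_K$ is the kernel of the homomorphism $G\to X/Y$ that extends the quotient map and sends $c$ to $K$. Every non-trivial subgroup of $X/Y$ contains the element $K$, so (\ref{max}) holds and $K\in\Kmax$. Thus $K\mapsto KK$ is a bijection between the two sets counted in (4).

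For finite $k$, the epimorphisms $X\to C_{2^k}$ form the set $\hom(X,C_{2^k})\setminus\hom(X,C_{2^{k-1}})$. Each subgroup $Y$ with $X/Y\cong C_{2^k}$ is the kernel of exactly $|\mathrm{Aut}(C_{2^k})|=2^{k-1}$ of them. This proves (5).
\end{proof}

\begin{example}
The group $\IZ$ has one maximal 2-cogroup $K=2^{k-1}+2^k\IZ$ for each $k\in\IN$, with $\HH(K)\cong C_{2^k}$ and $m_K=2^{k-1}-k$. All the families $\Tau_K$ are finite. So for every $u$ the set $Z$ in Theorem~\ref{ideals} is a product of finite sets of sizes $2^{m_K}$, and the isomorphism $Z\times\HH\to Su$ is topological by compactness. We recover \cite[Theorem 21.1(2)]{BG}: up to topological isomorphism, the only minimal left ideal of $\lambda(\IZ)$ is $2^\omega\times\prod_{k=1}^\infty C_{2^k}$, with the left zero multiplication on $2^\omega$.
\end{example}

\end{document}
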